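\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\tb}{\bar\tau}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Untrimmed regression rank score tests\\ for arbitrary error densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

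\begin{abstract}
We study tests of linear hypotheses based on regression rank scores. Their asymptotic theory has so far required either smooth and light-tailed errors, or score functions that are trimmed near zero and one. We remove both restrictions. When the tested regressors are bounded after adjustment for the nuisance ones, we prove that the untrimmed Wilcoxon and normal scores tests have their nominal chi-square limit under every error density. We determine all the monotone scores with this property: they are the locally absolutely continuous functions $\varphi$ with $\int_0^1\sqrt{u(1-u)}\,d\varphi(u)<\infty$. Neither the boundedness condition nor the existence of a density can be dropped. Under the Cs\"org\H{o}--R\'ev\'esz condition, which allows Cauchy errors, we treat all monotone square-integrable scores and unbounded regressors, with a trade-off between the two whose exponent is sharp. We also show that Noether's condition, which suffices for ordinary ranks, does not suffice here even when the errors are Gaussian.
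\end{abstract}

\section{Introduction}

In this paper, we consider rank tests in the linear model when some regression coefficients are nuisance parameters. Without nuisance regression, the theory is complete: by H\'ajek's theorem \cite{hajek1961,HS1967}, a linear rank statistic is asymptotically normal under the null hypothesis for every continuous error law, every square-integrable score function and every design that satisfies Noether's condition. Regression rank scores were introduced by Gutenbrunner and Jure\v{c}kov\'a \cite{GJ1992} to carry this theory over to the linear model. They are the dual variables of the regression quantiles of \cite{KB1978}. They reduce to ranks in the location model and are exactly invariant under the nuisance regression, so that the resulting tests need neither a preliminary estimator nor a density estimate; see \cite{koenker2005}. The difficulty is that the Wilcoxon and normal scores statistics integrate the rank score process over all quantile levels, including the extreme ones, at which regression quantiles have no linear approximation. In \cite{GJ1992}, the score function was therefore trimmed. Gutenbrunner, Jure\v{c}kov\'a, Koenker and Portnoy \cite{GJKP1993} treated untrimmed scores of Chernoff--Savage type. They assumed a smooth density, a polynomial bound on the regressors, and tail conditions that exclude the Cauchy law, among others. The extension to autoregression in \cite{HJ1999} also restricts the tails. Jure\v{c}kov\'a \cite{J1999} allowed heavy tails, but trimmed the scores at a level that tends to zero with the sample size. The resulting gap is described in Remark 2.2 of \cite{J2008}: untrimmed scores had been handled only for light tails, and heavy tails only for trimmed scores. To our knowledge, it has remained open. It matters because heavy tails are a main reason for using rank tests.

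We close this gap and determine how far the tests are asymptotically distribution-free. Our contribution has three parts. First, we prove that the usual asymptotic representation holds for \emph{every} error density, with no tail, smoothness or positivity condition. This requires the adjusted tested regressors to be bounded, and the score function to be absolutely continuous and to satisfy an integral condition that Hoeffding \cite{hoeffding1973} introduced for a different purpose. Second, we cover all monotone square-integrable scores and unbounded regressors under a local smoothness condition on the quantile function, which involves no moment of the errors. Third, we prove converse results. The three requirements of the first theorem (on the score, on the tested regressors, and the existence of a density) are each necessary, and H\'ajek's theorem in its original generality is false for regression rank scores. The positive results rest on a finite-sample bound for the dual solution that holds at all quantile levels, uniformly over all continuous error laws.

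Section~\ref{sec:framework} introduces the model and the statistics. The asymptotic results are stated in Section~\ref{sec:asym} and their converses in Section~\ref{sec:nec}. Section~\ref{sec:appl} checks our conditions for usual designs and error laws. The finite-sample bounds are stated in Appendix~\ref{app:process}, and the proofs occupy the remaining appendices.

\section{The framework}\label{sec:framework}

We observe the vector
\begin{equation}\label{model}
Y=X\beta+Z\vartheta+e\in\Rb^n,
\end{equation}
where $X$ and $Z$ are deterministic matrices of sizes $n\times p$ and $n\times r$ that may change with $n$. The errors $e_1,\dots,e_n$ are i.i.d., with a continuous distribution function $F$ and quantile function $Q$. We write $e_i=Q(U_i)$, where the variables $U_i=F(e_i)$ are independent and uniform on $(0,1)$. The hypothesis is $H_0:\vartheta=0$, and probabilities are computed under $H_0$ unless stated otherwise. The Euclidean norm is $\|\cdot\|$, and $\tb:=\min(\tau,1-\tau)$ for $\tau\in[0,1]$.

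Let $V$ be the column space of $X$ and $P$ the orthogonal projection on $V$. The following assumption is in force throughout the paper.

\begin{assumption}\label{ass:design}
The dimensions $p$ and $r$ are fixed, the matrix $[X,Z]$ has full column rank, and $V$ contains the constant vector $\1$. There is $\kappa\in(0,1]$ such that, for all large $n$,
\[
\frac1n\sum_{i=1}^n|v_i|\geq\kappa\Big(\frac1n\sum_{i=1}^nv_i^2\Big)^{1/2},\qquad v\in V.
\]
\end{assumption}

This is a deterministic form of the small-ball condition of \cite{mendelson2015}. It holds almost surely for i.i.d.\ regressors with a finite and nonsingular second moment matrix: see Section~\ref{sec:appl}.

Let $D$ be an $n\times r$ matrix whose columns form an orthonormal basis of the column space of $(I-P)Z$. Denote by $\delta_n$ the largest Euclidean norm of a row of $D$, so that $\delta_n\geq n^{-1/2}$. \emph{Noether's condition} is $\delta_n\to0$. We say that \emph{the adjusted regressors are bounded} if $\delta_n=O(n^{-1/2})$.

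For $\tau\in[0,1]$, the vector of regression rank scores is
\begin{equation}\label{LP}
\widehat a(\tau):=\arg\max\big\{Y^\top a:\ a\in[0,1]^n,\ X^\top a=(1-\tau)X^\top\1\big\}.
\end{equation}
It is unchanged when an element of $V$ is added to $Y$. Almost surely, it is unique for every $\tau$, and it is a continuous and piecewise affine function of $\tau$ (Lemma~\ref{lem:LP}).

A \emph{score function} is a nondecreasing, nonconstant and square-integrable map $\varphi:(0,1)\to\Rb$, which we take right-continuous. We denote by $\mu$ the measure $d\varphi$ on $(0,1)$ and by $A^2$ the variance of $\varphi(U_1)$. The test of \cite{GJKP1993} rejects $H_0$ for large values of $T_n$, where
\[
\widehat b_i:=-\int_0^1\varphi(\tau)\,d\widehat a_i(\tau),\qquad S_n:=D^\top\widehat b,\qquad T_n:=\|S_n\|^2/A^2.
\]
We compare $S_n$ with the unobservable vector $S_n^*:=D^\top\big(\varphi(U_1),\dots,\varphi(U_n)\big)^\top$. Since $D^\top\1=0$ and $D^\top D=I_r$, Lindeberg's theorem shows that $S_n^*$ tends in law to $\Nc(0,A^2I_r)$ under Noether's condition. Our goal is the representation
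\begin{equation}\label{rep}
\Eb\|S_n-S_n^*\|\longrightarrow0,
\end{equation}
which then implies that $T_n$ tends in law to $\chi^2_r$. As $S_n-S_n^*$ is linear in $\varphi$, the representation extends to differences of score functions for which it holds.

\begin{example}\label{ex:scores}
The Wilcoxon, normal and Savage scores are $\varphi(u)=u-1/2$, $\Phi^{-1}(u)$ and $-\log(1-u)$. We also use the power scores $\varphi(u)=-u^{-\alpha}$, $0<\alpha<1/2$. None of these is trimmed, and only the first is bounded.
\end{example}

\begin{example}[Three-group designs]\label{ex:three}
Let $n\geq6$. Choose an integer $k=k_n\in[1,n/3]$ and a number $b=b_n\geq1$ with $kb^2\leq n$. Split the observations into groups $\Gc_0,\Gc_1,\Gc_2$ of sizes
\[
n_0=\lceil(n-k)/2\rceil,\qquad n_1=\lfloor(n-k)/2\rfloor,\qquad n_2=k.
\]
A scalar regressor $x$ takes the values $0$, $-1$ and $b$ on these groups. We test for a quadratic term, so the rows of $X$ are $(1,x_i)$ and $Z=(x_i^2)_i$. With $(c_0,c_1,c_2):=(-b-1,b,1)$ and $\lambda^2:=\sum_jc_j^2/n_j$, the single column of $D$ has entries
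\[
d_i=c_j/(n_j\lambda),\qquad i\in\Gc_j.
\]
Since $n_0\geq n_1\geq\max(k,n/4)$, we have $1/k\leq\lambda^2\leq21/k$ and $(21k)^{-1/2}\leq\delta_n\leq k^{-1/2}$. If $v\in V$ takes the values $v_0,v_1,v_2$ on the three groups, then $v_2=(b+1)v_0-bv_1$. Hence $\|v\|^2\leq5n(|v_0|+|v_1|)^2$, whereas $\|v\|_1\geq n(|v_0|+|v_1|)/4$. Thus Assumption~\ref{ass:design} holds with $\kappa=1/9$.
\end{example}

\section{Asymptotic properties}\label{sec:asym}

We give two sets of conditions for (\ref{rep}). The first leaves the error density completely free and restricts the score function as follows.

\begin{assumption}\label{ass:score}
The function $\varphi$ is absolutely continuous on compact subintervals of $(0,1)$, and $\int_0^1\sqrt{\tau(1-\tau)}\,d\varphi(\tau)<\infty$.
\end{assumption}

The integral condition is due to Hoeffding \cite{hoeffding1973}, who used it to center ordinary rank statistics under alternatives. All the scores of Example~\ref{ex:scores} satisfy Assumption~\ref{ass:score}.

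\begin{theorem}\label{th:all}
Suppose that Assumption~\ref{ass:score} holds and that $\delta_n=O(n^{-1/2})$. Then, for every absolutely continuous $F$, the representation (\ref{rep}) holds and $T_n$ tends in law to $\chi^2_r$.
\end{theorem}

The proofs for this section are in Appendix~\ref{app:asym}. In Theorem~\ref{th:all}, the density may be unbounded or nowhere continuous, its support may have gaps, and its tails are arbitrary.

The second set of conditions allows any score function and unbounded adjusted regressors. It involves the local regularity of the quantile density $Q'$.

\begin{definition}
A Borel map $\gamma:(0,1)\to[1,\infty]$ is a \emph{gauge} for $F$ if the following holds whenever $\gamma(\tau)<\infty$. On the interval $\{u:|u-\tau|\leq\tb/(2\gamma(\tau))\}$, the function $Q$ is continuously differentiable, $Q'>0$, and
\[
|\log Q'(u)-\log Q'(\tau)|\leq\gamma(\tau)\,|u-\tau|/\tb.
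\]
\end{definition}

\begin{theorem}\label{th:gauge}
Let $\varphi$ be any score function and let $\gamma$ be a gauge for $F$. Suppose that $\delta_n\to0$ and
\begin{equation}\label{cond:gauge}
\delta_n\int_0^1\min\big\{n\tb,\sqrt{n\tb},\gamma(\tau)\big\}\,d\varphi(\tau)\longrightarrow0.
\end{equation}
Then (\ref{rep}) holds and $T_n$ tends in law to $\chi^2_r$.
\end{theorem}

Most usual laws have a constant gauge. We say that $F$ satisfies the \emph{Cs\"org\H{o}--R\'ev\'esz condition} \cite{CR1978} if $Q$ is differentiable on $(0,1)$, $Q'$ is positive and locally Lipschitz, and there is $\gamma_0<\infty$ such that
\begin{equation}\label{CR}
u(1-u)\,|Q''(u)|/Q'(u)\leq\gamma_0\qquad\text{for almost every }u.
\end{equation}
In terms of the density $f$, this reads $F(1-F)|f'|/f^2\leq\gamma_0$. Let
\[
\omega_n(\varphi):=n\int_{1-1/n}^1\varphi(u)\,du-n\int_0^{1/n}\varphi(u)\,du
\]
be the range of the ordinary rank scores generated by $\varphi$. By the Cauchy--Schwarz inequality, $\omega_n(\varphi)=o(\sqrt n)$.

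\begin{corollary}\label{cor:CR}
Let $F$ satisfy the Cs\"org\H{o}--R\'ev\'esz condition and let $\varphi$ be any score function. If
\begin{equation}\label{tradeoff}
\delta_n\,\omega_n(\varphi)\longrightarrow0,
\end{equation}
then (\ref{rep}) holds and $T_n$ tends in law to $\chi^2_r$. In particular, this is the case
\begin{itemize}
\item[(i)] for every score function, if $\delta_n=O(n^{-1/2})$;
\item[(ii)] for every bounded score function, under Noether's condition;
\item[(iii)] for the normal scores, if $\delta_n\sqrt{\log n}\to0$.
\end{itemize}
\end{corollary}

The behavior under local alternatives follows by contiguity.

\begin{corollary}\label{cor:power}
Suppose that the conditions of Theorem~\ref{th:all} or of Theorem~\ref{th:gauge} hold, and that $F$ has an absolutely continuous density $f$ with finite Fisher information. Set $\varphi_f:=-(f'/f)\circ Q$. If $\vartheta=\vartheta_n$ in (\ref{model}) and $D^\top Z\vartheta_n\to\zeta\in\Rb^r$, then $T_n$ tends in law to a noncentral $\chi^2_r$ variable with noncentrality $\|\zeta\|^2\big(\int_0^1\varphi\varphi_f\big)^2/A^2$.
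\end{corollary}

As in \cite{HS1967,PS1968,GJKP1993}, our proofs start from an integration by parts, which writes $S_n-S_n^*$ as the integral of a remainder process against $d\varphi$. In \cite{GJKP1993}, this remainder is controlled through a Bahadur representation of the regression quantiles on an expanding range of levels, and this is where the tail conditions are needed. We work with the dual solution. The vector $\big(\widehat a_i(\tau)-\1\{U_i>\tau\}\big)_i$ has the sign pattern of an element of $V$, and its projection on $V$ is a sum of independent centered terms. Combined with the monotonicity of $F$, these two facts bound its expected $\ell_1$-norm by a multiple of $\sqrt{n\tb}$, whatever $F$ is. For Theorem~\ref{th:all}, it is then enough to linearize at almost every level, and Lebesgue's differentiation theorem allows this for every density.

\section{Necessity of the conditions}\label{sec:nec}

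Ordinary rank tests need none of the three requirements of Theorem~\ref{th:all}. The next result shows that all three are needed as soon as there is one nuisance slope.

\begin{theorem}\label{th:nec}
Let $\varphi$ be a score function. In each of the following cases, there are a sequence of three-group designs with $b=1$ and a fixed distribution function $F$, with the stated properties, such that $T_n$ does not tend in law to $\chi^2_1$ under $H_0$.
\begin{itemize}
\item[(i)] If $\varphi$ violates Assumption~\ref{ass:score}, we can take $\delta_n=O(n^{-1/2})$ and $F$ absolutely continuous.
\item[(ii)] For any $\varphi$ and any sequence $M_n\to\infty$, we can take $\delta_n\to0$, $\delta_n=O(M_nn^{-1/2})$ and $F$ absolutely continuous.
\item[(iii)] For any $\varphi$, we can take $\delta_n=O(n^{-1/2})$ and $F$ continuous.
\end{itemize}
\end{theorem}

The proofs for this section are in Appendix~\ref{app:nec}. For a single regression quantile, non-Gaussian limits are known to arise when $F$ is irregular at that quantile \cite{knight1998}. We create a similar effect on a whole set of levels, and we obtain a fixed $F$ from Baire's theorem. Theorem~\ref{th:all} and part (i) together give a characterization.

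\begin{corollary}
A score function satisfies Assumption~\ref{ass:score} if and only if $T_n$ tends in law to $\chi_r^2$ for every error density and every sequence of designs that satisfies Assumption~\ref{ass:design} and $\delta_n=O(n^{-1/2})$.
\end{corollary}

For smooth error laws, one might still expect that Noether's condition could replace (\ref{tradeoff}), as it does in H\'ajek's theorem. It cannot.

\begin{proposition}\label{prop:noether}
Let $\varphi(u)=-u^{-\alpha}$ with $0<\alpha<1/2$, and consider the three-group designs. In each of the following cases, $\delta_n\to0$ but the sequence $(T_n)$ is not tight under $H_0$:
\begin{itemize}
\item[(i)] $F$ is standard Cauchy, $b=1$, $k\to\infty$ and $k=o(n^{2\alpha})$;
\item[(ii)] $F$ is standard normal, $b=(\log n)^2$ and $k=\lfloor n^\alpha\rfloor$.
\end{itemize}
\end{proposition}

For these scores and designs, $\delta_n\omega_n(\varphi)$ is of order $n^\alpha/\sqrt k$. Thus, with Cauchy errors, $b=1$ and $k\to\infty$, the test is asymptotically valid if $\delta_n\omega_n(\varphi)\to0$ and invalid if $\delta_n\omega_n(\varphi)\to\infty$.

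\section{Applications}\label{sec:appl}

\subsection{Designs}

Let $x_i$ and $z_i$ be the rows of $X$ and $Z$. Suppose that the eigenvalues of $n^{-1}X^\top X$ stay in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$, and that there is $B$ such that $n^{-1}\sum_i\|x_i\|^2\1\{\|x_i\|>B\}\leq\lambda_-/2$ for large $n$. For any unit vector $h\in\Rb^p$,
\[
\frac1n\sum_i|x_i^\top h|\geq\frac1{nB}\sum_i(x_i^\top h)^2\1\{\|x_i\|\leq B\}\geq\frac{\lambda_-}{2B},
\]
which gives the inequality of Assumption~\ref{ass:design}. This covers the fourth moment condition $n^{-1}\sum_i\|x_i\|^4=O(1)$ used in \cite{GJKP1993}.

It also covers almost every realization of i.i.d.\ rows $(x_i,z_i)$ that are independent of the errors and have a finite nonsingular second moment matrix. If these rows have a moment of order $m\geq2$, then $\delta_n=o(n^{1/m-1/2})$ almost surely. Under (\ref{CR}), the Wilcoxon test is therefore valid with $m=2$, and the normal scores test with any $m>2$.

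In a randomized experiment, the $z_i$ are in addition bounded and independent of the $x_i$. The least squares slopes of $Z$ on $X$ are then $O_P(n^{-1/2})$, while $\max_i\|x_i\|=o_P(\sqrt n)$. Hence $\sqrt n\,\delta_n$ is bounded by a constant with probability tending to one. Applying Theorem~\ref{th:all} conditionally on the design, along subsequences, we obtain the $\chi^2_r$ limit for every error density, even though the covariates may be unbounded.

\subsection{Error distributions and efficiency}

Condition (\ref{CR}) holds for the normal, logistic, Laplace, lognormal, gamma, beta, Pareto and Student families, including the Cauchy law.

Theorem~\ref{th:gauge} also accommodates tail conditions of the type used in \cite{GJKP1993}. Suppose that $f$ is positive and absolutely continuous, and that, for some $a>0$,
\[
|Q(\tau)|\leq C\tb^{-a},\qquad Q'(\tau)\leq C\tb^{-1-a},\qquad|f'(x)|/f(x)\leq C(1+|x|).
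\]
Then a multiple of $\tb^{-2a}$ is a gauge. If $\mu$ has a density bounded by $C\tb^{-1-\alpha}$ with $0\leq\alpha<1/2$, condition (\ref{cond:gauge}) holds as soon as $\delta_nn^{(\alpha+2a)/(1+4a)}\to0$. No upper bound on $a$ is needed, whereas \cite{GJKP1993} requires $a<1/4$.

If the errors have a finite variance $\sigma_F^2$, the least squares $F$-test has noncentrality $\|\zeta\|^2/\sigma_F^2$. By Corollary~\ref{cor:power}, the Pitman efficiency of the rank score test relative to it is $\sigma_F^2(\int\varphi\varphi_f)^2/A^2$. This quantity is at least $0.864$ for Wilcoxon scores \cite{HL1956} and at least $1$ for normal scores \cite{CS1958}. With bounded adjusted regressors, these two bounds thus apply to regression rank score tests for every density with finite variance and finite Fisher information.

\section{Conclusion}

We proved that regression rank score tests need no trimming under heavy tails. With bounded adjusted regressors, we identified exactly the monotone scores for which they are asymptotically distribution-free over all densities. Under the Cs\"org\H{o}--R\'ev\'esz condition, we covered all monotone square-integrable scores. Several questions are not settled here. We do not know whether the inequality in Assumption~\ref{ass:design} can be weakened substantially, nor whether the factor $\sqrt{\log n}$ in Corollary~\ref{cor:CR}~(iii) can be removed, since Proposition~\ref{prop:noether} concerns power scores only. A growing number of regressors and autoregression rank scores are also left for future work.

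\appendix

\section{The rank score process at all quantile levels}\label{app:process}

By invariance, we take $Y=e$. It is convenient to work with $q(\tau):=\1-\widehat a(\tau)$, which minimizes $e^\top q$ over the vectors $q\in[0,1]^n$ such that $q-\tau\1\perp V$. Fix a unit vector $d\perp V$ and a number $\delta\geq\max_i|d_i|$. Set
\[
w_i(\tau):=q_i(\tau)-\1\{U_i\leq\tau\},\qquad R(\tau):=\sum_{i=1}^nd_iw_i(\tau).
\]
In Appendices~\ref{app:process}--\ref{app:asym}, $n$ is large enough for the inequality of Assumption~\ref{ass:design} to hold, and $C$ denotes constants that depend only on $p$ and $\kappa$.

\begin{theorem}\label{th:finite}
Let $F$ be continuous and $\tau\in(0,1)$.
\begin{itemize}
\item[(i)] We have $\Eb\|w(\tau)\|_1\leq C\min\{n\tb,\sqrt{n\tb}\}$.
\item[(ii)] Let $\sigma>0$, $\eps\in(0,1]$ and $\eta\geq0$. Set $G(y):=F(Q(\tau)+\sigma y)-\tau$ and suppose that
\begin{equation}\label{local}
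\tfrac12\tb|y|\leq|G(y)|\leq2\tb|y|,\qquad|G(y)-\tb y|\leq\tb\big(\eta|y|+y^2/\eps\big)\qquad\text{for }|y|\leq\eps.
\end{equation}
Then $\Eb|R(\tau)|\leq C\big(\delta/\eps+\eta\sqrt{\tb}+\delta^{1/2}\tb^{1/4}\big)$.
\end{itemize}
\end{theorem}

The proof uses three lemmas. The first collects standard facts about (\ref{LP}); see also \cite{GJ1992}. A \emph{circuit} is a unit vector of $V^\perp$ whose support is minimal for inclusion. There are finitely many circuits. Every nonzero $g\in V^\perp$ is a positive combination of circuits $c$ such that $c_i\neq0$ implies $c_ig_i>0$ \cite{rockafellar1969}. We call $e$ \emph{generic} if $e^\top c\neq0$ for every circuit $c$. This holds almost surely because $F$ is continuous.

\begin{lemma}\label{lem:LP}
Let $e$ be generic. Then $q(\tau)$ is unique for every $\tau$. The map $q$ is continuous and piecewise affine, and it depends on $e$ only through the signs of $e^\top c$ over the circuits $c$. A feasible vector $q$ equals $q(\tau)$ if and only if there is $v=v(\tau)\in V$ such that
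\begin{equation}\label{slack}
q_i=1\ \text{ when }e_i<v_i,\qquad q_i=0\ \text{ when }e_i>v_i.
\end{equation}
At most $p$ indices satisfy $e_i=v_i$, and
\begin{equation}\label{sandwich}
\1\{U_i<F(v_i)\}\leq q_i(\tau)\leq\1\{U_i\leq F(v_i)\},\qquad i=1,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
Call a circuit $c$ admissible at a feasible $q$ if $q+hc$ is feasible for small $h>0$. If $q$ is optimal, then $e^\top c>0$ for all admissible $c$. Conversely, suppose that these inequalities hold. For any other feasible $q'$, the vector $q'-q$ is a positive combination of admissible circuits, so $e^\top q'>e^\top q$. This proves uniqueness and the dependence on signs only.

The feasible pairs $(\tau,q)$ form a polytope, whose image under $(\tau,q)\mapsto(\tau,e^\top q)$ is a polygon. The preimage of each lower edge of this polygon is convex, and it contains exactly one point for each corresponding $\tau$. It is therefore a segment, so $q$ is continuous and piecewise affine.

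Condition (\ref{slack}) is complementary slackness, and (\ref{sandwich}) follows from $U_i=F(e_i)$. Finally, any set of $p+1$ indices contains the support of a circuit $c$. If $e=v$ on such a set, then $e^\top c=v^\top c=0$, which is excluded.
\end{proof}

The second lemma is the usual maximal inequality for Vapnik--Chervonenkis (VC) classes and independent, not necessarily identically distributed, summands. It results from symmetrization and chaining: see \cite{pollard1990}, Sections 4 and 7.

\begin{lemma}\label{lem:max}
For each $i$, let $A_i(y)\subset E_i$ be events determined by $U_i$, where $y$ ranges over a Borel subset of a Euclidean space and the indicators are jointly measurable. Suppose that, for every outcome, the sets $\{i:A_i(y)\text{ occurs}\}$ form a class of VC dimension at most $m$. Then, for all real numbers $h_1,\dots,h_n$ and all $l\geq1$,
\[
\Eb\sup_y\Big|\sum_ih_i\big\{\1_{A_i(y)}-\Pb(A_i(y))\big\}\Big|^l\leq C_{m,l}\,\Eb\Big(\sum_ih_i^2\1_{E_i}\Big)^{l/2}.
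\]
\end{lemma}

The third lemma is the only place where the inequality of Assumption~\ref{ass:design} is used. Denote the leverages by $\ell_i:=P_{ii}$. They satisfy $\sum_i\ell_i=p$, and $|t_i|\leq\sqrt{\ell_i}\,\|t\|$ for $t\in V$.

\begin{lemma}\label{lem:net}
Set $\theta:=\kappa^2/16$. There is a family $\Ic$ of at most $C$ subsets of $\{1,\dots,n\}$, each of size at least $\theta n$, with the following property. For every $t\in V$, there are $I\in\Ic$ and $\varsigma\in\{-1,1\}$ such that $\varsigma t_i\geq\theta\|t\|/\sqrt n$ for all $i\in I$.
\end{lemma}

\begin{proof}
By homogeneity, we may assume $\|t\|=\sqrt n$. If $\pi$ is the proportion of indices with $|t_i|\geq\kappa/2$, the Cauchy--Schwarz inequality gives $\kappa\leq\kappa/2+\sqrt\pi$, that is, $\pi\geq\kappa^2/4$. The proportion of indices with $n\ell_i>8p/\kappa^2$ is at most $\kappa^2/8$. Hence there are a sign $\varsigma$ and a set $I(t)$ of at least $\theta n$ indices on which $\varsigma t_i\geq\kappa/2$ and $n\ell_i\leq8p/\kappa^2$.

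If $t'\in V$ and $\|t'-t\|\leq\kappa^2\sqrt n/(4\sqrt{8p})$, then $\varsigma t_i'\geq\kappa/4\geq\theta$ on $I(t)$. The sphere $\{t\in V:\|t\|=\sqrt n\}$ has a net of this radius with at most $C$ points. Let $\Ic$ consist of the sets $I(t)$ for $t$ in the net.
\end{proof}

\section{Proof of Theorem~\ref{th:finite}}\label{app:finite}

We fix $\tau$ and drop it from the notation. We work on the almost sure event that $e$ is generic and that $U_1,\dots,U_n,\tau$ are distinct. Take $v$ as in Lemma~\ref{lem:LP} and set
\[
t:=v-Q(\tau)\1\in V,\qquad\xi_i:=\1\{U_i\leq\tau\}-\tau,\qquad\Lambda:=\sqrt n\,\|P\xi\|.
\]
Then $\Eb\Lambda^2=np\tau(1-\tau)$. The bounds that involve $v$ are pathwise, so no measurable choice of $v$ is needed.

By (\ref{sandwich}), we have $w_i\geq0$ when $t_i\geq0$, and $w_i\leq0$ when $t_i\leq0$. Moreover, $w+\xi=q-\tau\1$ is orthogonal to $t$ and to $\1$. Therefore
\begin{equation}\label{dual}
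\sum_i|t_i||w_i|=-t^\top\xi\leq\frac{\|t\|\Lambda}{\sqrt n},\qquad\Big|\sum_iw_i\Big|=|\1^\top\xi|\leq\Lambda.
\end{equation}

\subsection{Proof of point (i)}

For $I\subset\{1,\dots,n\}$ and $u\in[0,1]$, let $N_I(u):=\sum_{i\in I}|\1\{U_i\leq u\}-\1\{U_i\leq\tau\}|$. Its mean is $|I||u-\tau|$. With maxima taken over the sets $I\in\Ic$ and $I=\{1,\dots,n\}$, define
\begin{align*}
K&:=\max_I\sup_{u}\Big(\big|N_I(u)-|I||u-\tau|\big|-\frac\theta2n|u-\tau|\Big)_+,\\
K_j&:=\max_I\sup_{|u-\tau|\leq2^j/n}\big|N_I(u)-|I||u-\tau|\big|,\qquad j\geq0.
\end{align*}
Lemma~\ref{lem:max}, with $E_i=\{|U_i-\tau|\leq2^j/n\}$, gives $\Eb K_j^6\leq C8^j$. Since $K\leq K_0+\sup_{j\geq1}(K_j-\theta2^{j-2})_+$, we obtain
\[
\Eb K^2\leq2\,\Eb K_0^2+2\sum_{j\geq1}\frac{\Eb K_j^6}{(\theta2^{j-2})^4}\leq C.
\]

Set $t_*:=\theta\|t\|/\sqrt n$. We claim that, for $L:=C(\Lambda+K+1)$ with $C$ large enough,
\begin{equation}\label{claim}
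n\min_{\varsigma=\pm1}\big|F(Q(\tau)+\varsigma t_*)-\tau\big|\leq L\qquad\text{and}\qquad\|w\|_1\leq L.
\end{equation}
If $t=0$, then $w=0$ and there is nothing to prove. Otherwise, take $I$ and $\varsigma$ from Lemma~\ref{lem:net} and set $u:=F(Q(\tau)+\varsigma t_*)$. The first part of (\ref{dual}) yields
\begin{equation}\label{large}
\sum_{i:\,\varsigma t_i\geq t_*}|w_i|\leq\Lambda/\theta.
\end{equation}
If $i\in I$ and $U_i$ lies strictly between $\tau$ and $u$, then $|w_i|=1$ by (\ref{sandwich}). Hence $N_I(u)\leq\Lambda/\theta+1$. Since $|I|\geq\theta n$, the definition of $K$ gives
\[
\frac\theta2n|u-\tau|\leq\Lambda/\theta+1+K,
\]
which is the first inequality of (\ref{claim}).

Next, if $0<\varsigma t_i<t_*$ and $w_i\neq0$, then (\ref{sandwich}) and the monotonicity of $F$ place $U_i$ in the closed interval with endpoints $\tau$ and $u$. Thus
\[
\sum_{i:\,0<\varsigma t_i<t_*}|w_i|\leq N_{\{1,\dots,n\}}(u)+1\leq2n|u-\tau|+K+1.
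\]
Together with (\ref{large}), this bounds $\sum_{\varsigma t_i>0}|w_i|$ by $C(\Lambda+K+1)$. The remaining nonzero $w_i$ have the opposite sign. By the second part of (\ref{dual}), the sum of their absolute values exceeds the previous sum by at most $\Lambda$. This proves (\ref{claim}).

We may assume $L\geq\Lambda$, and we have
\begin{equation}\label{L2}
\Eb L^2\leq C(n\tb+1).
\end{equation}
This gives point (i) when $n\tb\geq1$. For the other case, use $|w_i|\leq q_i+\1\{U_i\leq\tau\}$, $|w_i|\leq1-q_i+\1\{U_i>\tau\}$ and $\sum_iq_i=n\tau$. They imply $\Eb\|w\|_1\leq2n\tb$.

\subsection{Proof of point (ii)}

If $n\tb<1$, then $\Eb|R|\leq\delta\,\Eb\|w\|_1\leq2\delta$. Assume $n\tb\geq1$ and set $\Gamma:=L/\sqrt{n\tb}$, so that $\Eb\Gamma^2\leq C$ by (\ref{L2}). Let $\widehat y:=t/\sigma\in V$. The monotonicity of $G$, (\ref{local}) and (\ref{claim}) give
\begin{equation}\label{loc2}
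n\tb\,\min\big\{\theta\|\widehat y\|/\sqrt n,\ \eps\big\}\leq2L.
\end{equation}

Suppose first that $\theta\|\widehat y\|/\sqrt n>\eps$. Then $n\tb\eps\leq2L$, and
\begin{equation}\label{case1}
|R|\leq\delta L\leq\frac{2\delta L^2}{n\tb\eps}=\frac{2\delta\Gamma^2}{\eps}.
\end{equation}

In the opposite case, (\ref{loc2}) yields
\begin{equation}\label{norm}
\sqrt{\tb}\,\|\widehat y\|\leq2\Gamma/\theta.
\end{equation}
For $y\in V$, define the centered process
\[
M(y):=\sum_{i:\,|y_i|\leq\eps}d_i\Big[\1\{e_i\leq Q(\tau)+\sigma y_i\}-\1\{e_i\leq Q(\tau)\}-G(y_i)\Big].
\]
By Lemma~\ref{lem:LP}, $q_i=\1\{e_i\leq v_i\}$ except for at most $p$ indices. Since $d^\top\widehat y=0$, we deduce
\[
|R-M(\widehat y)|\leq p\delta+\delta\sum_{|\widehat y_i|>\eps}|w_i|+\sum_{|\widehat y_i|\leq\eps}|d_i|\,|G(\widehat y_i)-\tb\widehat y_i|+\delta\tb\sum_{|\widehat y_i|>\eps}|\widehat y_i|.
\]
By (\ref{dual}), the first sum is at most $\|\widehat y\|\Lambda/(\eps\sqrt n)\leq\sqrt{\tb}\,\|\widehat y\|\Gamma/\eps$. By (\ref{local}), the second is at most $\eta\tb\|\widehat y\|+\delta\tb\|\widehat y\|^2/\eps$. The third is at most $\|\widehat y\|^2/\eps$. With (\ref{norm}), this gives
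\begin{equation}\label{case2}
|R|\leq|M(\widehat y)|+p\delta+C\delta\Gamma^2/\eps+C\eta\sqrt{\tb}\,\Gamma.
\end{equation}

It remains to bound $M(\widehat y)$. For $j\geq0$, let $M_j:=\sup\{|M(y)|:y\in V,\ \sqrt{\tb}\,\|y\|\leq2^j\}$. The process $M$ is the difference of two processes of the form considered in Lemma~\ref{lem:max}, with events
\[
\{y_i\leq\eps,\ Q(\tau)<e_i\leq Q(\tau)+\sigma y_i\}\quad\text{and}\quad\{y_i\geq-\eps,\ Q(\tau)+\sigma y_i<e_i\leq Q(\tau)\}.
\]
For a fixed outcome, each corresponding set of indices is cut out of a fixed set by two inequalities that are affine in the $p$-dimensional parameter $y$. The VC dimension is therefore bounded in terms of $p$. On the range that defines $M_j$, both events are contained in
\[
E_i:=\Big\{|e_i-Q(\tau)|\leq\sigma\min\big(\eps,2^j\sqrt{\ell_i/\tb}\big)\Big\},
\]
and $\Pb(E_i)\leq2^{j+2}\sqrt{\ell_i\tb}$ by (\ref{local}). Since $\sum_id_i^2\sqrt{\ell_i}\leq\delta\sum_i|d_i|\sqrt{\ell_i}\leq\delta\sqrt p$, we get $\Eb M_j^2\leq C2^j\delta\sqrt{\tb}$. Consequently,
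\[
M_*:=\Big(\sum_{j\geq0}4^{-j}M_j^2\Big)^{1/2}\qquad\text{satisfies}\qquad\Eb M_*^2\leq C\delta\sqrt{\tb}.
\]
Take the smallest $j\geq0$ with $\sqrt{\tb}\,\|\widehat y\|\leq2^j$. Under (\ref{norm}), we have $|M(\widehat y)|\leq2^jM_*\leq C(1+\Gamma)M_*$. By the Cauchy--Schwarz inequality, the last variable has expectation at most $C\delta^{1/2}\tb^{1/4}$. Combining this with (\ref{case1}) and (\ref{case2}) proves point (ii).\qed

\section{Proofs of the results of Section~\ref{sec:asym}}\label{app:asym}

It suffices to prove (\ref{rep}) for each coordinate. We may thus assume that $D$ has a single column $d$, and we take $\delta=\delta_n$. For $u\in(0,1)$,
\[
\varphi(u)=\varphi(1/2)+\int\big(\1\{\tau>1/2\}-\1\{u<\tau\}\big)\,\mu(d\tau).
\]
Integrate this identity against $dq_i(u)$. Fubini's theorem applies because $q_i$ is Lipschitz and $\varphi$ is integrable. As $q_i(0)=0$ and $q_i(1)=1$, we obtain
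\begin{equation}\label{ibp}
\widehat b_i=\varphi(1/2)+\int\big(\1\{\tau>1/2\}-q_i(\tau)\big)\,\mu(d\tau).
\end{equation}
Almost surely, no $U_i$ is an atom of $\mu$. Hence $\widehat b_i-\varphi(U_i)=-\int w_i\,d\mu$, and
\begin{equation}\label{start}
\Eb|S_n-S_n^*|\leq\int\Eb|R(\tau)|\,\mu(d\tau).
\end{equation}

\subsection{Proof of Theorem~\ref{th:all}}

By Theorem~\ref{th:finite}~(i), $\Eb|R(\tau)|\leq C\sqrt n\,\delta_n\sqrt{\tb}$. The sequence $\sqrt n\,\delta_n$ is bounded, and $\sqrt{\tb}$ is $\mu$-integrable by Assumption~\ref{ass:score}.

Since $F$ is absolutely continuous, the set of points at which it has a finite and positive derivative has $F$-probability one. Thus $F'(Q(\tau))$ exists in $(0,\infty)$ for Lebesgue-almost every $\tau$. This also holds for $\mu$-almost every $\tau$, because $\mu$ is absolutely continuous. Fix such a $\tau$ and set $\sigma:=\tb/F'(Q(\tau))$. For any $\eta\in(0,1/2]$, condition (\ref{local}) holds with some $\eps>0$ that does not depend on $n$. Theorem~\ref{th:finite}~(ii) gives $\limsup_n\Eb|R(\tau)|\leq C\eta$, so $\Eb|R(\tau)|\to0$. The result follows from (\ref{start}) by dominated convergence.\qed

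\subsection{Proof of Theorem~\ref{th:gauge}}

Fix $\tau$ with $\gamma:=\gamma(\tau)<\infty$, and set $\sigma:=\tb Q'(\tau)$ and $\eps:=1/(4\gamma)$. On the interval $|u-\tau|\leq\tb/(2\gamma)$, the ratio $Q'(u)/Q'(\tau)$ lies in $[1/2,2]$. The image of this interval under $Q$ therefore contains $[Q(\tau)-\sigma\eps,Q(\tau)+\sigma\eps]$. For $|y|\leq\eps$, it follows that
\[
G'(y)=\frac{\tb\,Q'(\tau)}{Q'(\tau+G(y))}\in[\tb/2,2\tb],\qquad|G'(y)-\tb|\leq2\gamma|G(y)|\leq4\gamma\tb|y|,
\]
where we used $|\exp(x)-1|\leq2|x|$ for $|x|\leq1/2$. Thus (\ref{local}) holds with $\eta=0$, and
\begin{equation}\label{gaugebound}
\Eb|R(\tau)|\leq C\big(\gamma(\tau)\delta_n+\delta_n^{1/2}\tb^{1/4}\big).
\end{equation}
The second term is at most the first when $\tb\leq\delta_n^2$. With Theorem~\ref{th:finite}~(i), we get, for every $\tau$,
\[
\Eb|R(\tau)|\leq C\delta_n\min\big\{n\tb,\sqrt{n\tb},\gamma(\tau)\big\}+C\delta_n^{1/2}\tb^{1/4}\1\{\tb>\delta_n^2\}.
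\]
The $\mu$-integral of the first term tends to zero by (\ref{cond:gauge}). Since $\varphi$ is monotone and square-integrable, $\varphi(\tau)=o(\tb^{-1/2})$ as $\tb\to0$. Hence $\mu_j:=\mu\{2^{-j-1}<\tb\leq2^{-j}\}=o(2^{j/2})$. The integral of the second term is then at most
\[
C\delta_n^{1/2}\sum_{j\geq1:\ 2^j<\delta_n^{-2}}2^{-j/4}\mu_j=\delta_n^{1/2}\,o(\delta_n^{-1/2})=o(1).
\]
We conclude by (\ref{start}).\qed

\subsection{Proofs of Corollaries~\ref{cor:CR} and~\ref{cor:power}}

If $|u-\tau|\leq\tb/2$, then $u(1-u)\geq\tb/4$. Under (\ref{CR}), the constant $\gamma=\max(1,4\gamma_0)$ is therefore a gauge. For $n\geq2$, Fubini's theorem gives $\int\min(n\tb,1)\,d\mu=\omega_n(\varphi)$. So (\ref{tradeoff}) implies (\ref{cond:gauge}). It also implies $\delta_n\to0$, because $\omega_n(\varphi)$ is positive and nondecreasing for $n\geq2$. The three particular cases follow from $\omega_n(\varphi)=o(\sqrt n)$, $\omega_n(\varphi)\leq2\sup|\varphi|$ and $\omega_n(\Phi^{-1})=O(\sqrt{\log n})$. This proves Corollary~\ref{cor:CR}.

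For Corollary~\ref{cor:power}, invariance allows us to replace the mean of $Y$ by $m:=DD^\top Z\vartheta_n$. We have $\sum_im_i=0$, $\max_i|m_i|\to0$ and $\|m\|\to\|\zeta\|$. Under $H_0$, the log-likelihood ratio is then (\cite{HS1967}, Chapter VI)
\[
\sum_im_i\varphi_f(U_i)-\frac12\|\zeta\|^2\int_0^1\varphi_f^2+o_P(1).
\]
By (\ref{rep}), Lindeberg's theorem and Le Cam's third lemma, $S_n$ tends in law to $\Nc\big(\zeta\int\varphi\varphi_f,\,A^2I_r\big)$ under the alternatives.\qed

\section{Proofs of the results of Section~\ref{sec:nec}}\label{app:nec}

Consider a three-group design. The constraint $q(\tau)-\tau\1\perp V$ means that there is a number $s(\tau)$ such that
\begin{equation}\label{groups}
\sum_{i\in\Gc_j}q_i(\tau)=n_j\tau+c_js(\tau),\qquad j=0,1,2.
\end{equation}
Therefore, using (\ref{ibp}),
\begin{equation}\label{Ss}
\sum_id_iq_i(\tau)=\lambda s(\tau),\qquad S_n=-\lambda\int s\,d\mu.
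\end{equation}
In this appendix, $v_0,v_1,v_2$ denote the values on the three groups of the vector $v(\tau)$ of Lemma~\ref{lem:LP}. They satisfy $(b+1)v_0=bv_1+v_2$.

\subsection{A perturbation lemma}

Set $\nu(d\tau):=\sqrt{\tau(1-\tau)}\,\mu(d\tau)$. Call a set $J$ \emph{simple} if it is a finite union of open intervals whose closures are disjoint and contained in $(0,1)$, and whose endpoints are not atoms of $\mu$. Given a continuous $F$ and a simple set $J$, we define three quantile functions $Q_n^+$, $Q^0$ and $Q_n^-$. They equal $Q$ outside $J$. On each component $(u_-,u_+)$ of $J$, they equal
\[
Q(u_-)+\{Q(u_+)-Q(u_-)\}\,g\Big(\frac{u-u_-}{u_+-u_-}\Big),
\]
with $g(y)=y^n$, $g(y)=y$ and $g(y)=1-(1-y)^n$ respectively. The three corresponding laws are continuous, and they are absolutely continuous if $F$ is. Their total variation distance to $F$ is at most the length of $J$. Let $S_n^+$, $S_n^0$ and $S_n^-$ be the values of $S_n$ under these laws, all computed from the same $U_1,\dots,U_n$.

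\begin{lemma}\label{lem:perturb}
Suppose that $b=1$, $k/\sqrt n\to\infty$ and $\nu(J)>0$. With $c_*:=1/256$,
\[
\liminf_{n\to\infty}\ \Pb\big(S_n^+-S_n^-\geq c_*\nu(J)\sqrt{n/k}\big)\geq c_*.
\]
If $k=\lfloor n/3\rfloor$, then in addition $S_n^++S_n^--2S_n^0=o_P(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: estimates for an arbitrary error law.} Let $H_j(u):=n_j^{-1}\sum_{i\in\Gc_j}\1\{U_i\leq u\}-u$. Consider any continuous error distribution function $\widetilde F$, and set $u_j:=\widetilde F(v_j)$. By (\ref{sandwich}) and (\ref{groups}),
\begin{equation}\label{uj}
\big|u_j-\tau-c_js/n_j+H_j(u_j)\big|\leq1/n_j,\qquad j=0,1,2.
\end{equation}
For $j=1,2$, set $\rho_j:=1/n_j+2/n_0$ and define $\widetilde s_j$ by
\begin{equation}\label{stilde}
u_j-u_0=\rho_j(s-\widetilde s_j).
\end{equation}
Then (\ref{uj}) gives $|\widetilde s_j-\{H_j(u_j)-H_0(u_0)\}/\rho_j|\leq1$.

The stochastic orders in the rest of this step are uniform in $\tau$ and $\widetilde F$. We have $1/\rho_j\leq n_j\leq n_0$ and $\sup|H_j|=O_P(n_j^{-1/2})$, so $\widetilde s_j=O_P(\sqrt n)$. Since $2v_0=v_1+v_2$, the number $u_0$ lies between $u_1$ and $u_2$. Thus $s$ lies between $\widetilde s_1$ and $\widetilde s_2$, and
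\begin{equation}\label{sbound}
s=O_P(\sqrt n),\qquad\max_j|u_j-\tau|=o_P(1).
\end{equation}
The second estimate follows from the first, from (\ref{uj}) and from $k/\sqrt n\to\infty$. By the asymptotic equicontinuity of the uniform empirical processes $\sqrt{n_j}H_j$,
\begin{equation}\label{sj}
\widetilde s_j=s_j(\tau)+o_P(\sqrt n),\qquad\text{where }s_j(\tau):=\{H_j(\tau)-H_0(\tau)\}/\rho_j.
\end{equation}

\emph{Step 2: the three perturbations.} Denote by $s^+,s^0,s^-$ the function $s$ under the three laws. Fix $\eps>0$ and consider the levels $\tau$ at distance more than $\eps$ from the boundary $\partial J$. By (\ref{sbound}), we may restrict ourselves to the event that $|u_j-\tau|<\eps$ for all $j$, all $\tau$ and all three laws.

If $\tau\notin J$, no $v_j$ belongs to any of the intervals $(Q(u_-),Q(u_+))$. The perturbations move the errors only within these intervals. A pair $(q,v)$ that satisfies (\ref{slack}) for one of the three samples therefore satisfies it for the other two. Hence $s^+(\tau)=s^0(\tau)=s^-(\tau)$.

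If $\tau\in J$, the three numbers $u_j$ belong to the same component $(u_-,u_+)$. Under $Q_n^+$, the relation $v_1+v_2=2v_0$ reads
\[
(u_1-u_-)^n+(u_2-u_-)^n=2(u_0-u_-)^n.
\]
This implies $0\leq\max(u_1,u_2)-u_0\leq2^{1/n}-1\leq1/n$. By (\ref{stilde}) and $\rho_j\geq1/n$, we get $|s^+-\min(\widetilde s_1,\widetilde s_2)|\leq1$. Symmetrically, $|s^--\max(\widetilde s_1,\widetilde s_2)|\leq1$ under $Q_n^-$. Under $Q^0$, we have $u_1+u_2=2u_0$. In view of (\ref{sj}), up to terms that are uniformly $o_P(\sqrt n)$,
\[
s^+=\min(s_1,s_2),\qquad s^-=\max(s_1,s_2),\qquad s^0=\frac{\rho_1s_1+\rho_2s_2}{\rho_1+\rho_2}.
\]

On the $\eps$-neighborhood of $\partial J$, all these functions are $O_P(\sqrt n)$. The $\mu$-measure of this neighborhood tends to zero with $\eps$. By (\ref{Ss}), we conclude that
\begin{equation}\label{diff}
S_n^+-S_n^-=\lambda\sqrt n\,\{W_n+o_P(1)\},\qquad W_n:=\frac1{\sqrt n}\int_J|s_1-s_2|\,d\mu.
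\end{equation}
If $k=\lfloor n/3\rfloor$, then $\rho_1/\rho_2\to1$ and $\lambda\sqrt n=O(1)$. The same argument then gives $S_n^++S_n^--2S_n^0=o_P(1)$.

\emph{Step 3: the size of $W_n$.} The difference $s_1(\tau)-s_2(\tau)$ is a weighted sum of the independent variables $\1\{U_i\leq\tau\}-\tau$. All the weights are at most one in absolute value. The $n_1\geq n/4$ weights of the group $\Gc_1$ equal $1/(n_1\rho_1)\geq1/3$. The variance thus lies between $n\tau(1-\tau)/36$ and $n\tau(1-\tau)$. The central limit theorem and Fatou's lemma give
\[
\liminf_n\Eb W_n\geq\sqrt{2/\pi}\;\nu(J)/6>\nu(J)/8,
\]
while Minkowski's inequality gives $\Eb W_n^2\leq\nu(J)^2$. By the Paley--Zygmund inequality, $\Pb(W_n\geq\nu(J)/16)\geq1/256$ for large $n$. Since $\lambda\geq k^{-1/2}$, the first assertion follows from (\ref{diff}).
\end{proof}

\subsection{Proof of Theorem~\ref{th:nec}}

In cases (i) and (iii), take $k=\lfloor n/3\rfloor$. In case (ii), take $k=\lceil n/\min(M_n^2,n^{1/4})\rceil$ for large $n$, so that $k/\sqrt n\to\infty$ and $n/k\to\infty$. The required bounds on $\delta_n$ follow from $\delta_n\leq k^{-1/2}$.

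In cases (i) and (ii), let $\mathcal F$ be the space of probability densities with the $L^1$ metric. In case (iii), let $\mathcal F$ be the space of laws whose quantile function is an increasing homeomorphism of $[0,1]$, with the topology of uniform convergence of the quantile functions. Both spaces are completely metrizable; for the second, use the metric $\sup|Q-\widetilde Q|+\sup|F-\widetilde F|$.

Let $\pi_n(F)$ be the L\'evy distance between the law of $T_n$ under $F$ and the $\chi^2_1$ law. For fixed $n$, the map $\pi_n$ is continuous on $\mathcal F$. In the first space, this follows from convergence of the product measures in total variation. In the second, the vectors $(Q(U_i))_i$ converge almost surely, and $T_n$ is locally constant at generic vectors by Lemma~\ref{lem:LP}.

Suppose that $\pi_n(F)\to0$ for every $F\in\mathcal F$. For each integer $l\geq1$, the closed sets $\{F:\pi_n(F)\leq1/l\text{ for all }n\geq N\}$, $N\geq1$, cover $\mathcal F$. By Baire's theorem, there are a nonempty open set $O_l$ and an integer $N_l$ such that
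\begin{equation}\label{baire}
\pi_n(F)\leq1/l\qquad\text{for all }F\in O_l\text{ and all }n\geq N_l.
\end{equation}
Pick $F_l\in O_l$. We now choose a simple set $J_l$ such that, for every $n$, the three perturbations of $F_l$ on $J_l$ belong to $O_l$. The endpoints can always avoid the countably many atoms of $\mu$.

\emph{Case (i).} Either $\nu$ has a singular part or $\nu$ is infinite. In the first situation, $\nu$ gives positive mass to a compact Lebesgue-null subset of $(0,1)$. In the second, it gives infinite mass to every neighborhood of one endpoint. In both, there is $\nu_0>0$ such that simple sets of arbitrarily small length satisfy $\nu(J)\geq\nu_0$. Take for $J_l$ such a set that is short enough.

\emph{Case (ii).} Take for $J_l$ a short enough interval around a point of the support of $\mu$. Then $\nu(J_l)>0$.

\emph{Case (iii).} Fix a compact subinterval of $(0,1)$ whose endpoints are not atoms and whose $\nu$-measure $2\nu_0$ is positive. Cut it, at points that are not atoms, into pieces on which the quantile function of $F_l$ has small enough oscillation. Removing small closed neighborhoods of the cut points and of the endpoints leaves a suitable set $J_l$ with $\nu(J_l)\geq\nu_0$.

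Apply Lemma~\ref{lem:perturb} to $F_l$ and $J_l$, and choose a sample size $n(l)\geq N_l$ that is large enough for the estimates below. Write $(\Sigma_l^+,\Sigma_l^0,\Sigma_l^-)$ for the three statistics at this sample size. By (\ref{baire}), the square of each of them tends in law to $A^2\chi^2_1$ as $l\to\infty$. In particular, the triples form a tight sequence.

In case (ii), $n/k\to\infty$, so we can arrange that $\Pb(\Sigma_l^+-\Sigma_l^-\geq l)\geq c_*/2$. This contradicts tightness.

In cases (i) and (iii), we can arrange that
\[
\Pb(\Sigma_l^+-\Sigma_l^-\geq c_*\nu_0)\geq c_*/2,\qquad\Pb(|\Sigma_l^++\Sigma_l^--2\Sigma_l^0|>1/l)\leq1/l.
\]
Let $(\Sigma^+,\Sigma^0,\Sigma^-)$ be a limit in law along a subsequence. Its three coordinates have second moment $A^2$, and $\Sigma^++\Sigma^-=2\Sigma^0$. Hence
\[
\Eb(\Sigma^+-\Sigma^-)^2=2A^2+2A^2-4A^2=0.
\]
But $\Pb(\Sigma^+-\Sigma^-\geq c_*\nu_0)\geq c_*/2$ by the portmanteau theorem, a contradiction.\qed

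\subsection{Proof of Proposition~\ref{prop:noether}}

Here $\mu(d\tau)=\alpha\tau^{-1-\alpha}d\tau$, and $F$ satisfies (\ref{CR}). Constants may now depend on $F$ and $\alpha$. We split $-S_n=\lambda\int s\,d\mu$ at the levels $1/n$ and $1/k$.

For $\tau\geq1/k$, we have $\delta_n\leq\sqrt\tau$. Since $\lambda s(\tau)=R(\tau)+\sum_id_i(\1\{U_i\leq\tau\}-\tau)$, the bound (\ref{gaugebound}) gives $\Eb|\lambda s(\tau)|\leq C\sqrt\tau$. As $\alpha<1/2$, these levels contribute $O_P(1)$.

For every $\tau$, (\ref{groups}) with $j=2$ shows that $s(\tau)\geq-k\tau$. The levels in $[1/n,1/k]$ therefore contribute at least $-\lambda k\int_0^{1/k}\tau\,d\mu\geq-Ck^{\alpha-1/2}$.

Finally, let $\tau<1/n$. Since $\sum_iq_i(\tau)<1$, no $q_i(\tau)$ equals one. By (\ref{slack}), $v_j\leq m_j:=\min_{i\in\Gc_j}e_i$ for each $j$. On the event
\[
\mathcal E_n:=\{(b+1)m_0>bm_1+m_2\},
\]
we get $v_0=(bv_1+v_2)/(b+1)<m_0$. So $q(\tau)$ vanishes on $\Gc_0$, and (\ref{groups}) gives $s(\tau)=n_0\tau/(b+1)$. Collecting the three ranges, we find $c>0$ such that, on $\mathcal E_n$,
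\[
-S_n\geq\frac{c\,n^\alpha}{b\sqrt k}-O_P(1).
\]
The first term tends to infinity in both cases. It remains to check that $\liminf_n\Pb(\mathcal E_n)>0$.

In case (i), $m_2/n=o_P(1)$, while $m_0/n$ and $m_1/n$ converge in law to independent variables with a positive density on $(-\infty,0)$. Hence $\Pb(2m_0>m_1+m_2)$ has a positive limit.

In case (ii), $\mathcal E_n=\{b(m_0-m_1)>m_2-m_0\}$ and $m_2-m_0=O_P(\sqrt{\log n})$. Moreover, $\sqrt{2\log n}\,(m_0-m_1)$ tends in law to the difference of two independent standard Gumbel variables. Since $b/\log n\to\infty$, we obtain $\Pb(\mathcal E_n)\to1/2$.\qed

\end{document}
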